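\documentclass[preprint,amsmath,amssymb,pre]{revtex4-2}
\usepackage[hidelinks]{hyperref}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact logarithmic correction to the scaling of Lee-Yang zeros in the XY model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the asymptotics of the Lee-Yang (LY) zeros of the classical $XY$ model on periodic $L\times L$ square lattices at the Berezinskii-Kosterlitz-Thouless point. For each fixed $k$, the $k$-th zero is asymptotic to $z_k\beta_c^{-1}B^{-1/2}L^{-15/8}(\ln L)^{-1/16}$. Here $B$ is the amplitude of the critical correlation function, and $z_k$ is the $k$-th positive zero of an explicit entire function with no free parameter. The logarithmic correction exponent of the first zero is therefore exactly $r=-1/16$. We also locate the zeros up to constant factors, uniformly in $k$ and $L$. The proof starts from recent theorems of OpenAI for planar domains and establishes the scaling limit of the multipoint spin correlations on the torus, including the winding sectors.
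\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A marginal coupling at a critical point multiplies power laws by powers of a logarithm. At the Berezinskii-Kosterlitz-Thouless point of the two-dimensional $XY$ model \cite{B,KT}, the renormalization group (RG) gives the decay $R^{-1/4}(\ln R)^{-2r}$ of the spin correlation, with $r=-1/16$ \cite{K74,Amit}. Kenna and Irving \cite{KI} proposed to read off $r$ from the first Lee-Yang (LY) zero $\theta_1$ of a periodic $L\times L$ lattice. From the scaling relation $\chi\sim L^{-2}\theta_1^{-2}$ for the susceptibility, they expected
\begin{equation}\label{eq:ansatz}
\theta_1\sim L^{-15/8}(\ln L)^r .
\end{equation}

Their Monte Carlo data gave $r=-0.02(1)$. Later fits of the susceptibility gave $-0.056(7)$ \cite{H05} and $-0.064(4)$ \cite{KO}. For the zero itself, the most precise value known to us is that of Hong and Kim \cite{HK}, who computed $\theta_1$ for $L\le1024$ by tensor network renormalization. They extrapolated a finite-size exponent to $r=-0.0643(9)$, noting that the form of the extrapolation was empirical, and proposed the more cautious range $-0.0665<r<-0.0403$.

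On the rigorous side, Fr\"ohlich and Spencer \cite{FS} established the transition, and Falco \cite{Falco} obtained logarithmic corrections in the dilute Coulomb gas. Three recent preprints of OpenAI treat the $XY$ model at its critical point. They prove Gaussian limits of the dual heights in planar domains \cite{OC}, convergence of the spin field in a square with fixed boundary spins \cite{OS}, and the law $BR^{-1/4}(\ln R)^{1/8}$ for the axial correlation in the infinite plane \cite{OL}. These theorems do not locate the LY zeros. A zero depends on correlations of all orders at distances comparable to $L$, where the topology of the torus matters at leading order. For such correlations a spin-wave formula has been used as a prediction \cite{H05,H08}.

In this paper, we prove that formula from the planar theorems and deduce that, for every fixed $k\ge1$,
\begin{equation}\label{eq:main}
\theta_k(L)=\frac{z_k}{\beta_c\sqrt B}\,L^{-15/8}(\ln L)^{-1/16}\,[1+o(1)] .
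\end{equation}
The numbers $z_k$ are the positive zeros of the function $\Phi$ in Eq.~(\ref{eq:Phi}). This establishes the form (\ref{eq:ansatz}), the value $r=-1/16$, and the amplitude. We further show that
\begin{equation}\label{eq:uniform}
c\le\theta_k(L)\Big(\frac{L^2}{k}\Big)^{15/16}\Big(1+\ln\frac{L^2}{k}\Big)^{1/16}\le C
\qquad(1\le k\le L^2),
\end{equation}
with positive constants independent of $k$ and $L$.

The main difficulty is a lower bound on correlations, since fixing boundary spins gives only an upper bound. We measure the shortfall from the Gaussian prediction by a nonnegative quantity that obeys a parallelogram inequality. It then suffices to control the shortfall for a set of generators, each of which fits in a planar domain. The observation that saturation of a Gaussian bound survives addition appears for height variances in Ref.~\cite{OC}. Here it is applied to integer charges and windings.

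Section~\ref{sec:proc} states the results that we use and develops the comparison with the Gaussian model. Section~\ref{sec:results} derives the torus correlations and then Eqs.~(\ref{eq:main}) and (\ref{eq:uniform}). Section~\ref{sec:summary} concludes.

\section{Analytical Procedures}
\label{sec:proc}

\subsection{XY model and Lee-Yang zeros}

On the torus $(\Z/L\Z)^2$ we take the Hamiltonian
\begin{equation}
\mathcal H=-\sum_{\langle x,y\rangle}\cos(\phi_x-\phi_y)-h\sum_x\cos\phi_x .
\end{equation}
The inverse temperature is $\beta_c$, the smallest value at which the infinite-volume correlation fails to decay exponentially. Brackets without a subscript denote the torus average at $h=0$. We write $M=\sum_xe^{i\phi_x}$, $X=\mathrm{Re}\,M$, $K=2/\pi$, and
\begin{equation}
\kappa(\ell)=\ell^{-1/8}(1+\ln\ell)^{1/16}.
\end{equation}
The positive constants $c$ and $C$ may change from line to line.

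The partition function is an even entire function of exponential type, and its zeros $\pm i\theta_k$ are imaginary \cite{DN}. Listing $0<\theta_1\le\theta_2\le\cdots$ with multiplicity, we have
\begin{equation}\label{eq:product}
\frac{Z(h)}{Z(0)}=\av{e^{\beta_chX}}=\prod_k\Big(1+\frac{h^2}{\theta_k^2}\Big).
\end{equation}

To \emph{ground} a site means to fix its angle at zero, which is the limit of an infinite local field. We use two classical inequalities on finite ferromagnetic graphs. By Ginibre's inequality \cite{Ginibre}, the observables $\cos(q\cdot\phi)$ with integer $q$ have nonnegative means and covariances, so grounding increases their means. By the transverse inequality \cite{Monroe,KPV,BLU}, grounding decreases the mean of any product $\prod_i\sin\phi_{x_i}$.

\subsection{Planar results used as input}
\label{sec:inputs}

Let $\av{\cdot}_N$ be the average on $S_N=\{-N,\dots,N\}^2$ with grounded boundary. Let $G_N$ be the Dirichlet Green function of the graph Laplacian on $S_N$, and set
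\begin{equation}
m_N=\av{\cos\phi_0}_N,\qquad \gamma_N=\ln m_N+\frac{G_N(0,0)}{2K}.
\end{equation}

\textbf{(I1)} (Ref.~\cite{OL}, Theorem 1.1 and Proposition 3.1.) The axial correlation in the infinite-volume limit of free boxes is $C_\infty(R)=BR^{-1/4}(\ln R)^{1/8}[1+o(1)]$ with $0<B<\infty$. The ratio $C_\infty(R)/m_R^2$ has a finite positive limit.

Since $G_N(0,0)=(2\pi)^{-1}\ln N+\mathrm{const}+o(1)$, it follows that
\begin{equation}\label{eq:gamma}
\gamma_N=\tfrac1{16}\ln\ln N+\mathrm{const}+o(1).
\end{equation}

\textbf{(I2)} (Ref.~\cite{OS}, second moments in Theorem 1.1.) As a function of $(x/N,y/N)$, the kernel
\[
e^{-2\gamma_N+[G_N(x,x)+G_N(y,y)]/2K}\av{\cos(\phi_x\mp\phi_y)}_N
\]
converges to $e^{\pm G/K}$ when tested against products of smooth functions compactly supported in $(-1,1)^2$. Here $G$ is the continuum Dirichlet Green function.

The other inputs concern integer heights $\zeta$, with weight $\prod I_{\zeta_x-\zeta_y}(\beta_c)$ over neighboring pairs, where $I_n$ is the modified Bessel function. They are the heights of Ref.~\cite{OC} divided by $2\pi$, and the value of $K$ comes from Sec.~6 there. The heights live on a discretization of a rectangle $U$ with free boundary, and limits refer to vanishing mesh.

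\textbf{(I3)} (Ref.~\cite{OC}, Theorem 2.4.) For smooth $g$, $\ln\mathbb E\exp(\sum\nabla\zeta\cdot\nabla g)\to\frac K2\int_U|\nabla g|^2$.

\textbf{(I4)} (Ref.~\cite{OC}, Theorem 3.1.) Pin $\zeta=0$ on a finite union of boxes, or include a weight $e^{-\|V\zeta\|^2/2}$, or do both. Here $V$ is a nonempty finite list of positive multiples of box averages. Then heights smeared with bounded piecewise continuous densities converge, in law and in Laplace transforms, to the centered Gaussian field with quadratic form
\[
\mathcal T(u)=K^{-1}\int_U|\nabla u|^2+\|Vu\|^2
\]
on the functions in $H^1(U)$ that vanish on the pins.

\textbf{(I5)} (Ref.~\cite{OC}, Theorem 3.2.) Let $\mathbb P_V$ be the weighted law without pins. For boxes $H,H'$ at positive distance,
\[
\mathcal I_V(H,H')\equiv\ln\frac{\mathbb P_V(\zeta_H=0\mid\zeta_{H'}=0)}{\mathbb P_V(\zeta_H=0)}
\to-\tfrac12\ln\det(1-\Pi_{H'}\Pi_H\Pi_{H'}).
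\]
Here $\Pi_H$ is the $\mathcal T$-orthogonal projection whose kernel consists of the functions vanishing on $H$. The product $\Pi_H\Pi_{H'}$ is Hilbert-Schmidt and has norm less than one.

\textbf{(I6)} (Ref.~\cite{OC}, Lemma 2.2; Ref.~\cite{OS}, Sec.~2.) At any mesh and for any data $v,v'$,
\[
\mathbb P_V(\zeta_H=v\mid\zeta_{H'}=v')\le\mathbb P_V(\zeta_H=0\mid\zeta_{H'}=0).
\]
Also, $\mathbb P_V(\zeta_H=0)$ increases when entries are added to $V$.

\subsection{Flow representation and comparison inequalities}

An integer flow $n\in\Z^E$ on the oriented edges of the torus has weight $w(n)=\prod_eI_{n_e}(\beta_c)$. Fourier expansion writes $\av{e^{iq\cdot\phi}}$ as the total weight of flows with divergence $q$, divided by that of flows with zero divergence. At a grounded site the divergence is unconstrained.

For a subgroup $\Lambda\subset\Z^E$, a flow $j\in\Z^E$, and $a\in\mathbb R^E$, define
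\begin{equation}
\mathcal Z_\Lambda(j,a)=\sum_{n\in j+\Lambda}w(n)e^{n\cdot a},\qquad
F_\Lambda(j,a)=\frac{\mathcal Z_\Lambda(j,a)}{\mathcal Z_\Lambda(0,0)} .
\end{equation}
We abbreviate a pair $(j,a)$ by $\sigma$. The following inequalities are due to Regev and Stephens-Davidowitz \cite{RSD} for Gaussian weights, and versions for Bessel heights appear in Refs.~\cite{AHPS,OC}. We include a proof, by Ginibre's duplication, that covers every $\Lambda$.

\medskip
\textbf{Lemma 1.} \emph{One has $F_\Lambda(\sigma+\sigma')F_\Lambda(\sigma-\sigma')\ge F_\Lambda(\sigma)^2F_\Lambda(\sigma')^2$. Moreover, $F_\Lambda(\sigma)\le F_{\Lambda'}(\sigma)$ whenever $\Lambda\subset\Lambda'$.}

\emph{Proof.} Let $b_t(s)$ be the coefficient of $u^s$ in $(u+u^{-1})^t$. Multiplying the Bessel generating functions at $uv$ and $u/v$ gives
\[
I_n(\beta)I_{n'}(\beta)=\sum_{t\ge0}\frac{(\beta/2)^t}{t!}\,b_t(n+n')\,b_t(n-n').
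\]
The map $(\lambda,\lambda')\mapsto(\lambda+\lambda',\lambda-\lambda')$ is a bijection from $\Lambda^2$ onto the pairs in $\Lambda^2$ that agree modulo $2\Lambda$. Hence $\mathcal Z_\Lambda(\sigma)\mathcal Z_\Lambda(\sigma')=\xi(\sigma+\sigma')\cdot\xi(\sigma-\sigma')$, where $\xi$ has components
\[
\xi(j,a)_{\lambda,t}=\sum_{s\in j+\lambda+2\Lambda}e^{s\cdot a/2}\prod_e\Big[\frac{(\beta_c/2)^{t_e}}{t_e!}\Big]^{1/2}b_{t_e}(s_e),
\]
indexed by $\lambda\in\Lambda/2\Lambda$ and $t\in\Z_{\ge0}^E$. Taking $\sigma'=0$ gives $|\xi(\sigma)|^2=\mathcal Z_\Lambda(\sigma)\mathcal Z_\Lambda(0)$, so the first claim is the Cauchy-Schwarz inequality. It implies
\[
2F_\Lambda(j,a)F_\Lambda(j',0)\le F_\Lambda(j+j',a)+F_\Lambda(j-j',a).
\]
Summing over $j'\in\Lambda'/\Lambda$ proves the second claim. \hfill$\square$

\medskip
The choice $\Lambda'=\Z^E$ gives the bound of McBryan and Spencer \cite{MS},
\begin{equation}\label{eq:MS}
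\ln F_\Lambda(j,a)\le\beta_c\sum_e(\cosh a_e-1).
\end{equation}

Let $P_\Lambda$ project orthogonally onto the real span of $\Lambda$, and let $P_\Lambda^\perp=1-P_\Lambda$. The Gaussian counterpart of $\ln F_\Lambda$ is
\begin{equation}\label{eq:G}
\G_\Lambda(j,a)=\max_{J\in j+\mathrm{span}\,\Lambda}\Big[J\cdot a-\frac{|J|^2}{2K}\Big]
=\frac K2|a|^2-\frac{|P^\perp_\Lambda(j-Ka)|^2}{2K},
\end{equation}
with maximizer $J=Ka+P_\Lambda^\perp(j-Ka)$. Adding $g\in\Lambda^\perp$ to $a$ increases both $\ln F_\Lambda$ and $\G_\Lambda$ by $j\cdot g$. We call this a gauge change.

\subsection{Deviation from the Gaussian model}

All limits in $L$ are first taken along an arbitrary free ultrafilter, which plays the role of a convergent subsequence. The final answers do not depend on it and are therefore ordinary limits.

A \emph{wiring} $W$ is the set of edges on the boundaries, or contours, of finitely many lattice squares. After division by $L$, the squares must converge to nondegenerate squares with disjoint boundaries. Let $\Lambda_W$ be generated by the plaquette boundaries and by $\Z^W$, and write $F_W$, $\G_W$, $P_W$ accordingly. Thus $\Lambda_\emptyset$ consists of the divergence-free flows with zero winding.

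The group $\Lambda_W$ is the direct sum of $\Z^W$ and one group for each region cut out by $W$. The latter consists of the rotated gradients of heights on the plaquettes of that region, with free boundary. Both $\ln F_W$ and $\G_W$ are additive over this decomposition.

A \emph{tilt} is a sequence $a\in\mathbb R^E$ such that the piecewise constant vector field $La$ converges in $L^2$ on $\mathbb T=\mathbb R^2/\Z^2$. The $L^2$ norm of this field is $|a|$. A \emph{source} is a sequence of flows $j$, each a sum of boundedly many paths of length $O(L)$, whose divergence off $W$ consists of \emph{point charges} $q_i=\pm1$ at sites $x_i$. The points $x_i/L$ must converge to distinct points off the contours. We write $|q|$ for their number.

We use two standard consequences of the convergence of discrete Dirichlet problems and the asymptotics of the lattice Green function \cite{CFL,LL}. First, $P_W$ maps tilts to tilts, and the limit of $P_Wa$ is the rotated gradient of a function that is $H^1$ in each region. Second, $P_W^\perp j$ differs by a tilt from $-\sum_iq_i\nabla\Gamma_i$. Here $\Gamma_i$ is the Green function of $\Z^2$ with pole at $x_i$, normalized to be bounded at distances of order $L$ and smoothly cut off away from $W$.

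Define the \emph{defect}
\begin{equation}
D_W(j,a)=\lim_L\big[\G_W(j,a)+|q|\gamma_L-\ln F_W(j,a)\big].
\end{equation}
It is gauge invariant, even in $(j,a)$, and additive over regions. Since $\G_W$ is a quadratic form, Lemma 1 gives
\begin{equation}\label{eq:par}
D_W(\sigma+\sigma')+D_W(\sigma-\sigma')\le2D_W(\sigma)+2D_W(\sigma')
\end{equation}
when the point charges of $\sigma$ and $\sigma'$ have distinct limits. Step 1 below excludes the value $-\infty$ in every use of this inequality.

\medskip
\textbf{Lemma 2.} \emph{If the tilt $a$ is curl-free in fixed macroscopic neighborhoods of the point charges, then $D_W(j,a)=D_W(j,0)\equiv D_W(j)$. Moreover, $D_W(j)\ge D_{W'}(j)\ge0$ for wirings $W\subset W'$ that avoid the point charges.}

\emph{Step 1: a lower bound independent of the tilt.} Let $Q_i$ be the square of half-side $sL$ centered at $x_i$, with $s$ small and integer parts understood. We claim that a tilt vanishing on every $Q_i$ satisfies
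\begin{equation}\label{eq:upper}
\ln F_W(j,a)\le|q|\ln m_{sL}+\tfrac K2|a|^2+o(1).
\end{equation}
Fill all but a small area of the rest of the torus with finitely many small disjoint squares that avoid $W$. Enlarge $W$ to all edges that are not inside these squares or the $Q_i$. By Lemma 1 this increases $F$, which then factorizes. Each $Q_i$ contributes $m_{sL}$, and in the remaining factor $j$ is congruent to zero. In particular, the bound depends on $j$ only through its point charges.

If $a$ is constant on each small square and zero elsewhere, (I3) gives Eq.~(\ref{eq:upper}). Any tilt vanishing on the $Q_i$ lies within a prescribed distance $\eta$ of such an $\bar a$, for a fine enough choice of squares. By H\"older's inequality and Eq.~(\ref{eq:MS}), the logarithm of the remaining factor is then at most $p\frac K2|\bar a|^2+\beta_cp'\eta^2+o(1)$, where $1/p+1/p'=1$ and $p'\eta\le1$. Let $\eta\to0$ and then $p\to1$.

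Now let $a$ be as in the lemma, and let $J$ be the maximizer in Eq.~(\ref{eq:G}). If there are no point charges, $J/K$ is a tilt gauge equivalent to $a$, and $\G_W(j,J/K)=|J|^2/2K$. Equation~(\ref{eq:upper}) then gives
\begin{equation}\label{eq:pos0}
D_W(j,a)\ge0\qquad(|q|=0).
\end{equation}

In general, $J=-\nabla u$ near $x_i$, where $u-q_i\Gamma_i$ is discrete harmonic with bounded energy. The gradient of this harmonic part is therefore $O(1/L)$ near $x_i$. Let $\bar u$ be the value of $u$ at a corner of $Q_i$. Replace $u$ by $\bar u+f(u-\bar u)$, where the smooth cutoff $f$ is zero on $Q_i$ and one outside the doubled square.

The resulting flow $J'$ is a tilt that vanishes on every $Q_i$, and $J-J'\in\Lambda_W^\perp$. Hence $J'/K$ is gauge equivalent to $a$, and
\[
\G_W(j,J'/K)=\frac{|J'|^2-|J-J'|^2}{2K},\qquad
|J-J'|^2=|q|\Big[\frac{\ln(sL)}{2\pi}+O(1)\Big].
\]
The harmonic parts contribute $O(s)$ to the last expression, so the $O(1)$ term has an absolute bound once $s$ is small enough, depending on $(j,a)$. Equations~(\ref{eq:gamma}) and (\ref{eq:upper}) yield
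\begin{equation}\label{eq:rough}
D_W(j,a)\ge-C|q|,
\end{equation}
with $C$ independent of $a$.

\emph{Step 2: $D_W(0,a)=0$ for every tilt.} By Eqs.~(\ref{eq:par}) and (\ref{eq:pos0}), the tilts of zero defect form a group. Symmetry and Jensen's inequality give $F_W(0,a)\ge1$, so $D_W(0,a)\le\frac K2\lim|P_Wa|^2$. The group is thus closed under approximation in the seminorm $\lim|P_Wa|$.

Let $a$ be the rotated gradient of a smooth function $g$ supported in a small square. Restricting $\Lambda_\emptyset$ to the plaquettes of that square pins the heights outside it. Lemma 1 and (I4), after summation by parts, give $\lim\ln F_\emptyset(0,a)\ge\frac K2\int|\nabla g|^2$. Hence $D_\emptyset(0,a)=0$, and a partition of unity extends this to every smooth $g$ on $\mathbb T$.

For these tilts $\G_W=\G_\emptyset$ and $F_W\ge F_\emptyset$, so $D_W(0,a)=0$. By additivity and Eq.~(\ref{eq:pos0}), the restriction of $a$ to any one region also has zero defect. Restrictions of smooth functions are dense in $H^1$ of each region, which completes the step.

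\emph{Step 3: independence of the tilt.} By Step 2 and Eq.~(\ref{eq:par}), the sequence $d_t=D_W(j,ta)$, $t\in\Z$, satisfies $d_{t+1}+d_{t-1}\le2d_t$. It is bounded below by Eq.~(\ref{eq:rough}). Either all its terms are $+\infty$, or it is a finite concave sequence on $\Z$ that is bounded below. In both cases it is constant.

\emph{Step 4: monotonicity and positivity.} For $W\subset W'$, put $Ka=(P_W^\perp-P_{W'}^\perp)j$. The singular parts cancel, so $a$ is a tilt. It is curl-free because it lies in $\Lambda_W^\perp$. Both projections send $j-Ka$ to $P_{W'}^\perp j$, so $\G_W(j,a)=\G_{W'}(j,a)$. Lemma 1 and Step 3 now give $D_W(j)\ge D_{W'}(j)$.

Finally, add the contours of the $Q_i$ to any given wiring. The interior of $Q_i$ contributes $\lim(\gamma_L-\gamma_{sL})=0$ to the defect. The other regions have no point charges and contribute a nonnegative amount by Eq.~(\ref{eq:pos0}). \hfill$\square$

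\subsection{Current through a channel}

\textbf{Lemma 3.} \emph{Consider a rectangle with dyadic limiting corners whose two ends lie on contours of $W$ and which otherwise avoids $W$. A unit flow $j$ along the rectangle from one end to the other has $D_W(j)=0$.}

\emph{Proof.} Let the length be $\ell_1L$ and the width $\ell_2L$. Let $\Lambda\subset\Lambda_W$ be generated by the plaquettes of the rectangle and the edges of its ends. We will show that
\begin{equation}\label{eq:channel}
\lim_LF_\Lambda(j,0)\ge e^{-\ell_1/(2K\ell_2)} .
\end{equation}
To see that this suffices, let $Ka$ be the uniform unit flow through the rectangle. The product $n\cdot a$ is the same for all $n\in j+\Lambda$ and tends to $\ell_1/(K\ell_2)$, while $\G_W(j,a)\to\ell_1/(2K\ell_2)$. Lemma 1 and Eq.~(\ref{eq:channel}) give $D_W(j,a)\le0$, and Lemma 2 finishes the proof.

Attach boxes $H$ and $H'$ to the two lateral sides, forming a rectangle $U$. Let $\Sigma$ be a middle strip that separates them. For any list $V$ of averages inside $H$, the weight equals one when $\zeta_H=0$, so
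\[
F_\Lambda(j,0)=\frac{\mathbb P_V(\zeta_H=0,\ \zeta_{H'}=1)}{\mathbb P_V(\zeta_H=0,\ \zeta_{H'}=0)} .
\]
Define
\[
p_V=\frac{\mathbb P_V(\zeta_{H'}=1)}{\mathbb P_V(\zeta_{H'}=0)},\qquad
\varrho(v)=\frac{\mathbb P_V(\zeta_H=0\mid\zeta_\Sigma=v)}{\mathbb P_V(\zeta_H=0\mid\zeta_\Sigma=0)} .
\]
Then $\varrho\le1$ by (I6), and $\mathbb E_V\varrho(\zeta_\Sigma)=e^{-\mathcal I_V(H,\Sigma)}$. The Markov property across $\Sigma$ gives $F_\Lambda(j,0)\ge p_V\,\mathbb E_V[\varrho(\zeta_\Sigma)\mid\zeta_{H'}=1]$. By Bayes' rule and (I6), conditioning on $\zeta_{H'}=1$ multiplies the law of $\zeta_\Sigma$ by a density at most $e^{\mathcal I_V(H',\Sigma)}/p_V$. Therefore
\begin{equation}\label{eq:three}
F_\Lambda(j,0)\ge p_V-e^{\mathcal I_V(H',\Sigma)}\big[1-e^{-\mathcal I_V(H,\Sigma)}\big].
\end{equation}

Take $V=(V_0,V_t)$. Here $V_0$ is the average over $H$, and $V_t$ lists $t$ times the averages over all boxes in the first $t$ dyadic subdivisions of $H$. We estimate the three quantities in Eq.~(\ref{eq:three}), letting $L\to\infty$ before $t\to\infty$.

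Shifting the heights by one and applying (I4) with a pin on $H'$ gives
\[
\lim_Lp_V=\exp\Big\{-\tfrac12\min_{u|_{H'}=1}\mathcal T(u)\Big\}\ge e^{-\ell_1/(2K\ell_2)} .
\]
The inequality uses the function that is zero on $H$, one on $H'$, and linear between them.

Next, $\mathbb P_V(\zeta_{H'}=0\mid\zeta_\Sigma=0)$ does not depend on $V$, by the Markov property. Thus (I6) gives $\mathcal I_V(H',\Sigma)\le\mathcal I_{V_0}(H',\Sigma)$, which is bounded by (I5).

Finally, there is the exact identity
\begin{equation}\label{eq:screen}
\mathcal I_V(H,\Sigma)=\mathcal I_{V_0}(H,\Sigma)
-\ln\frac{\mathbb E_{V_0}[e^{-\|V_t\zeta\|^2/2}\mid\zeta_\Sigma=0]}{\mathbb E_{V_0}[e^{-\|V_t\zeta\|^2/2}]} .
\end{equation}
Work in the Hilbert space of the form $\mathcal T$ for $V_0$, and put $A_t=V_t^*V_t$. By (I4), the logarithm in Eq.~(\ref{eq:screen}) tends to
\[
\tfrac12\ln\frac{\det(1+A_t)}{\det[1+A_t(1-\Pi_\Sigma)]}
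=-\tfrac12\ln\det\Big(1-\Pi_\Sigma\frac{A_t}{1+A_t}\Pi_\Sigma\Big).
\]
The form $\|V_tu\|^2$ is zero if $u$ vanishes on $H$ and increases to infinity otherwise. Hence $A_t/(1+A_t)\to\Pi_H$ strongly. Since $A_t=\Pi_HA_t\Pi_H$ and $\Pi_H\Pi_\Sigma$ is Hilbert-Schmidt, the operator in the last determinant converges in trace norm. By (I5), the two terms in Eq.~(\ref{eq:screen}) cancel in the limit. The bracket in Eq.~(\ref{eq:three}) therefore tends to zero, and Eq.~(\ref{eq:channel}) follows. \hfill$\square$

\section{Results and Discussion}
\label{sec:results}

\subsection{Spin correlations on the torus}

View $u\in\mathbb T$ as a complex number, and let $\vartheta_1$ be the Jacobi theta function. Define
\begin{equation}
\mathcal E(u)=e^{-\pi(\mathrm{Im}\,u)^2}\Big|\frac{\vartheta_1(\pi u\,|\,i)}{\pi\vartheta_1'(0\,|\,i)}\Big|,\qquad
\Theta(u)=\frac{\sum_{\nu\in\Z^2}e^{-\pi|\nu-u|^2/4}}{\sum_{\nu\in\Z^2}e^{-\pi|\nu|^2/4}} .
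\end{equation}

\textbf{Theorem 1.} \emph{Let $q_1,\dots,q_{2k}=\pm1$ have zero sum, and let $x_i/L$ converge to distinct points $u_i\in\mathbb T$. Then}
\begin{equation}\label{eq:corr}
\frac{\av{e^{i\sum_iq_i\phi_{x_i}}}}{B^k\kappa(L)^{2k}}\to
\Omega_q(u)\equiv\Theta\Big(\sum_iq_iu_i\Big)\prod_{i<l}\mathcal E(u_i-u_l)^{q_iq_l/4}.
\end{equation}

\emph{Proof.} Choose a square grid on $\mathbb T$ with small spacing $\delta$ and dyadic nodes, none of which is a $u_i$. Let $W$ consist of the contours of squares of dyadic side $\epsilon$ centered at the nodes. We take $L\to\infty$, then $\epsilon\to0$, and then $\delta\to0$.

\emph{Step 1: all defects are small.} Modulo $\Lambda_W$, a source without point charges is an integer combination of straight paths between neighboring contours. This includes the sources that wind around the torus. All of them have zero defect, by Lemmas 2 and 3 and Eq.~(\ref{eq:par}).

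To treat a point charge, let $Y$ be the small square nearest to $x_i$, and put $N=\lfloor L/8\rfloor$. Apply (I2) with nonnegative test functions on two discs of radius $\epsilon L/10$. One disc is centered at the origin and the other at the displacement from $x_i$ to the center of $Y$. Since the weighted averages converge, the discs contain sites $x$ and $y$ with
\begin{equation}\label{eq:dipole}
2\av{\sin\phi_x\sin\phi_y}_N\ge[1-o(1)]\,e^{2\gamma_N-\rho/2K}\big[1-e^{-2G_N(x,y)/K}\big],
\end{equation}
where $\rho=G_N(x,x)+G_N(y,y)-2G_N(x,y)$. Because $|x-y|\le\delta L$, the last exponential is at most $C\delta^{1/2}$.

Place $S_N$ on the torus so that $x$ falls on $x_i$. Then $y$ falls inside $Y$. Let $j$ be a shortest path from $x$ to $y$. By Lemma 1, $F_\emptyset(j,0)$ is at least the two-point function in $S_N$ with free boundary. By the transverse inequality, this is at least the left side of Eq.~(\ref{eq:dipole}). Also $\G_\emptyset(j,0)\le-\rho/2K$, since wiring the boundary of $S_N$ increases $\G$. Hence $D_W(j)\le D_\emptyset(j)\le C\delta^{1/2}$.

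The part of $j$ inside $Y$ has nonnegative defect, so the same bound holds for the path from $x_i$ to the contour of $Y$. Any source with point charges at $x_1,\dots,x_{2k}$, neutral or not, is a signed sum of these $2k$ paths and a source without point charges. Repeated use of Eq.~(\ref{eq:par}) gives
\begin{equation}\label{eq:small}
0\le D_W(j)\le C_k\delta^{1/2}
\end{equation}
for every such source, uniformly in small $\epsilon$.

\emph{Step 2: the sum over classes.} Let $\av{\cdot}_W$ be the average with all contours grounded. Then
\begin{equation}\label{eq:classes}
\av{e^{iq\cdot\phi}}_W=\frac{\sum_{[j]}F_W(j,0)}{\sum_{[j']}F_W(j',0)} .
\end{equation}
The sums run over classes modulo $\Lambda_W$, with point charges $q$ in the numerator and none in the denominator. A class is labeled by a vector $\nu$ of finitely many integers, which record the net charges on the contours and the two windings.

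For each pattern of signs of $\nu$, choose $g\in\Lambda_W^\perp$ with $j\cdot g\ge|\nu|_1-C$. We may take $g$ to be the gradient of a smooth multivalued function that is constant on each $Q_i$ and each small square. A gauge change and Eq.~(\ref{eq:upper}) give
\[
F_W(j,0)\le C_{\delta,\epsilon}\,\kappa(L)^{|q|}e^{-|\nu|_1}.
\]
The limit $L\to\infty$ in Eq.~(\ref{eq:classes}) can therefore be taken term by term.

The Gaussian weight $\lim_LL^{|q|/8}e^{\G_W(j,0)}$ of a class decreases as $\epsilon\downarrow0$. If some contour carries a net charge, the weight tends to zero, because the energy grows as $\ln(1/\epsilon)$. Otherwise it tends to the weight for $W=\emptyset$, because flattening a smooth potential on the small squares costs energy $O(\epsilon^2)$.

By Eq.~(\ref{eq:small}) and dominated convergence, $L^{k/4}e^{-2k\gamma_L}\av{e^{iq\cdot\phi}}_W$ tends to zero for non-neutral $q$ in our order of limits. For neutral $q$ it tends to
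\begin{equation}\label{eq:star}
\Omega_q^*=\lim_LL^{k/4}\,\frac{\sum_{[j]}e^{\G_\emptyset(j,0)}}{\sum_{[j']}e^{\G_\emptyset(j',0)}} .
\end{equation}

\emph{Step 3: removal of the contours.} Ginibre's inequality gives $\av{e^{iq\cdot\phi}}\le\av{e^{iq\cdot\phi}}_W$ for each $q$. Expanding the transverse inequality for $\prod_{i=1}^{2k}\sin\phi_{x_i}$ in exponentials gives
\[
\sum_{q\ \mathrm{neutral}}\av{e^{iq\cdot\phi}}\ge
\sum_{q\ \mathrm{neutral}}\av{e^{iq\cdot\phi}}_W-\sum_{q\ \text{non-neutral}}\av{e^{iq\cdot\phi}}_W .
\]
Thus each rescaled torus correlation has limit at most $\Omega_q^*$, while their sum has limit at least $\sum_q\Omega_q^*$. Each limit therefore equals $\Omega_q^*$.

\emph{Step 4: evaluation.} The space $\Lambda_\emptyset^\perp$ consists of gradients and constant flows. With $G^{\rm tor}$ the lattice Green function of the torus and $\nu\in\Z^2$ the winding label,
\[
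|P_\emptyset^\perp j|^2=\sum_{i,l}q_iq_lG^{\rm tor}(x_i-x_l)+\Big|\nu-\sum_i\frac{q_ix_i}{L}\Big|^2 .
\]
At macroscopic distances, $G^{\rm tor}(0)-G^{\rm tor}(x)=(2\pi)^{-1}\ln[L\mathcal E(x/L)]+\mathrm{const}+o(1)$. Insert these expressions in Eq.~(\ref{eq:star}) and use Eq.~(\ref{eq:gamma}). This proves Eq.~(\ref{eq:corr}) with some constant $B'>0$, independent of $k$, in place of $B$.

To identify $B'$, take $y=(\lfloor tL\rfloor,0)$ with $t$ small. By the two correlation inequalities, both $\av{\cos(\phi_0-\phi_y)}$ and $C_\infty(|y|)$ lie between $2\av{\sin\phi_0\sin\phi_y}_N$ and $\av{\cos(\phi_0-\phi_y)}_N$. This interval has length $\av{\cos(\phi_0+\phi_y)}_N$. Positivity of the defect, with the boundary of $S_N$ as the wiring, bounds that length by $Ct^{1/4}\kappa(L)^2$ for large $L$. With (I1) we obtain
\[
|B'\Theta(t)\mathcal E(t)^{-1/4}-Bt^{-1/4}|\le Ct^{1/4}.
\]
Since $\mathcal E(t)/t\to1$ and $\Theta(t)\to1$ as $t\to0$, it follows that $B'=B$. \hfill$\square$

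\subsection{Logarithmic correction exponent}

Let $\mu_k=\int_{\mathbb T^{2k}}\Omega_q(u)\,du$ for any neutral $q$, with $\mu_0=1$, and set
\begin{equation}\label{eq:Phi}
\Phi(z)=\sum_{k\ge0}\frac{(-1)^k\mu_k}{(k!)^2}\Big(\frac z2\Big)^{2k}.
\end{equation}

\textbf{Theorem 2.} \emph{The function $\Phi$ is entire and has infinitely many zeros, all real. If $z_1\le z_2\le\cdots$ are its positive zeros, counted with multiplicity, then Eq.~(\ref{eq:main}) holds for every fixed $k$.}

\emph{Proof.} We first bound the moments of $M$. For $k\le L^2$, put $s=k^{-1/2}$. Given $2k$ sites, let $d_i$ be the maximum-norm distance from $x_i$ to the nearest other site in the list. Ground the boundaries of the squares of half-side $\lfloor\min(d_i,sL)/2\rfloor$ about the $x_i$. Their interiors are disjoint, so Ginibre's inequality and (I1) give
\begin{equation}\label{eq:onsager}
0\le\av{e^{iq\cdot\phi}}\le[C\kappa(sL)]^{2k}\prod_i\Big(\frac{s}{\rho_i}\Big)^{1/8},\qquad
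\rho_i=\min\Big(s,\frac{d_i+1}{L}\Big).
\end{equation}
A square of half-side zero contributes the trivial bound one.

For $0<\alpha<1$, the average of $\prod_i(s/\rho_i)^\alpha$ over all positions is at most $C_\alpha^k$. This is the nearest-neighbor argument of Refs.~\cite{GP,JSW}, which we recall. Spreading each site over its lattice cell bounds the average by the corresponding integral. Join each point to its nearest neighbor whenever their distance is less than $s$. Every nontrivial component is a tree with one mutual pair, which we root at a member of that pair. Integrate from the leaves. A root or an isolated point contributes one. Any other point has at most $2k$ choices of parent and contributes at most $\int_{|u|_\infty<s}(s/|u|_\infty)^{2\alpha}du=C_\alpha/k$ for each choice. This proves the bound.

Taking $\alpha=1/8$, and using $|M|\le L^2$ when $k>L^2$, we find for all $k\ge1$
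\begin{equation}\label{eq:moments}
\av{|M|^{2k}}\le[CL^2\kappa(\ell_k)]^{2k},\qquad \ell_k=\max(1,L/\sqrt k).
\end{equation}
Taking $\alpha=1/4$ shows that the product in Eq.~(\ref{eq:onsager}) is uniformly integrable at fixed $k$. Theorem 1 therefore gives
\begin{equation}\label{eq:momlim}
\frac{\av{|M|^{2k}}}{[\sqrt B\,L^2\kappa(L)]^{2k}}\to\mu_k .
\end{equation}
Since $\kappa(\ell_k)\le k^{1/16}\kappa(L)$, both sides are at most $C^kk^{k/8}$, uniformly in $L$.

Rotation invariance gives $\av{X^{2k}}=4^{-k}\binom{2k}{k}\av{|M|^{2k}}$. Expanding Eq.~(\ref{eq:product}) in $h$, we conclude that
\[
\frac{1}{Z(0)}\,Z\Big(\frac{iz}{\beta_c\sqrt B\,L^2\kappa(L)}\Big)\to\Phi(z)
\]
uniformly on compact subsets of $\mathbb C$.

The bound on $\mu_k$ shows that $\Phi$ has order at most $16/15$, and hence order less than one as a function of $z^2$. It is not a polynomial, because every $\mu_k$ is positive. By Hadamard's theorem it has infinitely many zeros. The approximating functions have only real zeros, and $\Phi(0)=1$. By Hurwitz's theorem, the zeros of $\Phi$ are real and the $k$-th positive zeros converge to $z_k$. This is Eq.~(\ref{eq:main}). \hfill$\square$

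\medskip
The exact exponent $r=-0.0625$ lies inside the range proposed by Hong and Kim \cite{HK}. Their extrapolated value differs from it by twice the quoted error. The amplitude in Eq.~(\ref{eq:main}) involves no nonuniversal constant beyond $\beta_c$ and $B$, and these cancel in the limits $\theta_k/\theta_1\to z_k/z_1$.

Equation~(\ref{eq:momlim}) also gives the susceptibility and fixes the constant in the scaling relation of Kenna and Irving:
\begin{equation}
\chi\equiv\frac{\av{|M|^2}}{L^2}=\mu_1BL^{7/4}(\ln L)^{1/8}[1+o(1)],\qquad
\beta_cL\,\theta_1\sqrt\chi\to z_1\sqrt{\mu_1}.
\end{equation}
The Binder ratio converges to $U_4=\mu_2/\mu_1^2$, the spin-wave quantity that Hasenbusch \cite{H08} evaluated numerically as $U_4\approx1.0182$.

That number locates the first zero closely. The second derivative of $v\mapsto J_0(\sqrt v)$ is $J_2(\sqrt v)/4v$, which is at most $1/32$ in modulus. Taylor expansion about the mean of $|M|^2$ gives, for real $t$,
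\[
|\Phi(t/\sqrt{\mu_1})-J_0(t)|\le t^4(U_4-1)/64 .
\]
With the published numerical value of $U_4$, this yields $2.38<z_1\sqrt{\mu_1}<2.43$.

\subsection{Higher zeros}

\textbf{Theorem 3.} \emph{Equation~(\ref{eq:uniform}) holds with positive constants independent of $k$ and $L$.}

\emph{Proof.} Put $\psi_k=k/[L^2\kappa(\ell_k)]$. We must show that $c\psi_k\le\theta_k\le C\psi_k$. Differentiating $\ln\psi_k$ with respect to $\ln k$ gives
\begin{equation}\label{eq:psi}
(l/k)^{15/16}\le\psi_l/\psi_k\le l/k\qquad(l\ge k).
\end{equation}
Let $e_k=\beta_c^{2k}\av{X^{2k}}/(2k)!$ be the coefficient of $h^{2k}$ in Eq.~(\ref{eq:product}). By Eq.~(\ref{eq:moments}), $e_k\le(C/\psi_k)^{2k}$. Since $e_k\ge\theta_k^{-2k}$, we obtain $\theta_k\ge c\psi_k$ for all $k$.

For a lower bound on $e_k$ with $k\le L^2$, choose $k$ disjoint squares with side comparable to $\ell_k$. Let $X_1,\dots,X_k$ be their contributions to $X$. Ginibre's inequality gives $\av{X^{2k}}\ge2^{-k}(2k)!\prod_i\av{X_i^2}$. Rotation invariance, the transverse inequality, and (I2) give $\av{X_i^2}\ge c\,\ell_k^4\kappa(\ell_k)^2$ for large $\ell_k$. For bounded $\ell_k$ the diagonal terms give the same estimate. Hence $e_k\ge(c/\psi_k)^{2k}$. This extends to $k>L^2$ because $\av{X^{2k}}^{1/2k}$ increases with $k$.

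Given an integer $p$, take $h=C_1\psi_{pk}$, with a constant $C_1$ so large that the term of order $h^{2pk}$ is at least $\exp(pk)$. Then
\[
pk\le\sum_l\ln(1+h^2/\theta_l^2).
\]
By $\theta_l\ge c\psi_l$ and Eq.~(\ref{eq:psi}), the terms with $l\le k$ contribute at most $k(C+2\ln p)$. Fix $p$ so that this is at most $pk/2$. For $p'\ge p$, the terms with $l>p'k$ contribute at most $Cpk(p/p')^{7/8}$. Fix $p'$ so that this is at most $pk/4$. The remaining terms force $p'k\,h^2/\theta_k^2\ge pk/4$, and hence $\theta_k\le C\psi_k$. \hfill$\square$

\medskip
The length that enters the logarithm for the $k$-th zero is thus $L/\sqrt k$. Its exponent is $-1/16$ throughout the range $1\le k\le L^2$.

\section{Summary and Conclusions}
\label{sec:summary}

We have determined the leading asymptotics of every fixed LY zero of the critical $XY$ model with periodic boundaries. The logarithmic correction exponent is $r=-1/16$, and the amplitudes are the zeros of one explicit function divided by $\beta_c\sqrt B$. The same analysis gives the multipoint spin correlations on the torus, the susceptibility, the limiting Binder ratio, and uniform bounds on the higher zeros.

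The proofs rely on statements (I1)--(I6), which come from recent preprints and which we have not rederived. Those statements carry no rate of convergence, and neither does Eq.~(\ref{eq:main}). In particular, it does not control the effective exponents formed from sizes $L$ and $2L$. It does imply that $\log_2[L^{15/8}\theta_1(L^2)/\theta_1(L)]\to-1/16$. Proving the relative corrections of order $\ln\ln L/\ln L$ expected from the RG \cite{Amit,PV} remains open.

\begin{thebibliography}{99}
\bibitem{B} V. L. Berezinskii, Sov. Phys. JETP \textbf{32}, 493 (1971).
\bibitem{KT} J. M. Kosterlitz and D. J. Thouless, J. Phys. C \textbf{6}, 1181 (1973).
\bibitem{K74} J. M. Kosterlitz, J. Phys. C \textbf{7}, 1046 (1974).
\bibitem{Amit} D. J. Amit, Y. Y. Goldschmidt, and G. Grinstein, J. Phys. A \textbf{13}, 585 (1980).
\bibitem{KI} R. Kenna and A. C. Irving, Phys. Lett. B \textbf{351}, 273 (1995).
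\bibitem{H05} M. Hasenbusch, J. Phys. A \textbf{38}, 5869 (2005).
\bibitem{KO} Y. Komura and Y. Okabe, J. Phys. Soc. Jpn. \textbf{81}, 113001 (2012).
\bibitem{HK} S. Hong and D.-H. Kim, J. Phys. Soc. Jpn. \textbf{91}, 084003 (2022); arXiv:2205.02773.
\bibitem{FS} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. \textbf{81}, 527 (1981).
\bibitem{Falco} P. Falco, arXiv:1311.2237.
\bibitem{OC} OpenAI, \emph{The critical correlation exponent of the planar XY model}, preprint (September 24, 2026), github.com/openai/math.
\bibitem{OS} OpenAI, \emph{The critical spin field of the planar XY model}, preprint (October 5, 2026), github.com/openai/math.
\bibitem{OL} OpenAI, \emph{The critical logarithmic correction for the planar XY model}, preprint (October 5, 2026), github.com/openai/math.
\bibitem{H08} M. Hasenbusch, J. Stat. Mech. (2008) P08003; arXiv:0804.1880.
\bibitem{DN} F. Dunlop and C. M. Newman, Commun. Math. Phys. \textbf{44}, 223 (1975).
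\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{Monroe} J. L. Monroe, J. Math. Phys. \textbf{16}, 1809 (1975).
\bibitem{KPV} H. Kunz, C.-E. Pfister, and P.-A. Vuillermot, J. Phys. A \textbf{9}, 1673 (1976).
\bibitem{BLU} C. Benassi, B. Lees, and D. Ueltschi, arXiv:1611.06019, Corollary 1.2.
\bibitem{RSD} O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. \textbf{31}, 749 (2017).
\bibitem{AHPS} M. Aizenman, M. Harel, R. Peled, and J. Shapiro, arXiv:2110.09498.
\bibitem{MS} O. A. McBryan and T. Spencer, Commun. Math. Phys. \textbf{53}, 299 (1977).
\bibitem{CFL} R. Courant, K. Friedrichs, and H. Lewy, Math. Ann. \textbf{100}, 32 (1928).
\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction} (Cambridge University Press, 2010).
\bibitem{GP} J. Gunson and L. S. Panta, Commun. Math. Phys. \textbf{52}, 295 (1977).
\bibitem{JSW} J. Junnila, E. Saksman, and C. Webb, Ann. Appl. Probab. \textbf{30}, 2099 (2020).
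\bibitem{PV} A. Pelissetto and E. Vicari, Phys. Rev. E \textbf{87}, 032105 (2013).
\end{thebibliography}

\end{document}
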